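\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Higher order homogenization with oscillatory initial data]{A short proof of the Kim--Lee expansion for fully nonlinear parabolic equations with oscillatory initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Lee obtained expansions of every order in the periodic homogenization of concave, uniformly parabolic Cauchy problems with rapidly oscillating initial data. Their proof alternates between a hierarchy of initial layer correctors and a hierarchy of interior correctors, and rebuilds both after each round. We prove the full theorem with a single hierarchy. Differencing in the fast time shows that the linearized fast Cauchy problem is invertible, up to a constant, on one Banach space of asymptotically periodic functions. Each order is then obtained from the same linear problem with zero initial data, and one comparison finishes the proof.
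\end{abstract}

\maketitle

\section{Introduction}

Write $z=(x,t)\in Z=\R^n\times[0,T]$, and let $\mathcal S^n$ be the space of symmetric $n\times n$ matrices. Let $u^\e\in C(Z)$ be a bounded viscosity solution of
\begin{equation}\label{pde}
u^\e_t=\frac1{\e^2}F\Big(\e^2D^2u^\e,x,t,\frac x\e,\frac t{\e^2}\Big)\quad\text{in }\R^n\times(0,T),
\qquad u^\e(x,0)=g\Big(x,\frac x\e\Big).
\end{equation}
Our assumptions on $F:\mathcal S^n\times Z\times\T^n\times\T\to\R$ and $g:\R^n\times\T^n\to\R$ are those of \cite{KL2}. For some $0<\lambda\le\Lambda$, $0<\alpha\le1$ and $K>0$:
\begin{itemize}
\item[(A1)] $\lambda|N|\le F(P+N,z,y,s)-F(P,z,y,s)\le\Lambda|N|$ whenever $N\ge0$;
\item[(A2)] $F$ is concave in $P$;
\item[(A3)] $F$ is smooth in $(P,z)$, $g$ is smooth in $x$, and for all $i,j\ge0$,
\[
\|D_P^iD_z^jF(P,z,\cdot,\cdot)\|_{C^\alpha(\T^n\times\T)}\le K|P|^{(1-i)_+},\qquad
\|D_x^jg(x,\cdot)\|_{C^{2,\alpha}(\T^n)}\le K.
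\]
\end{itemize}

\subsection*{Previous results}
Qualitative homogenization of fully nonlinear parabolic equations with oscillating initial data is due to Alvarez and Bardi \cite{AB} and Marchi \cite{M}. Kim and Lee obtained higher order expansions for fully nonlinear elliptic equations in \cite{KL1}. For \eqref{pde}, the best known result is their \cite[Theorem 1.1]{KL2}. It provides functions $\tilde v_{d,k}$, $\tilde w_{d,k}$, $\tilde w^\#_{d,k}$ of $(x,t,y,s)$, all periodic in $y$ and the last also periodic in $s$, such that for $m\ge2$ and $0<\e\le\frac12$,
\begin{align}
\Big|u^\e-\sum_{d=0}^{\lfloor m/2\rfloor-1}\sum_{k=0}^{m-2d}\e^{k+2d}(\tilde v_{d,k}+\tilde w_{d,k})\Big|&\le C_m\e^{m-1}&&(0\le t\le T),\label{KLa}\\
\Big|u^\e-\sum_{d=0}^{\lfloor m/2\rfloor-1}\sum_{k=0}^{m-2d}\e^{k+2d}\tilde w^\#_{d,k}\Big|&\le C_m\e^{m-1}&&(c_m\e^2|\log\e|\le t\le T).\label{KLb}
\end{align}
The correctors are evaluated at $(x,t,x/\e,t/\e^2)$, and $c_m,C_m$ depend only on $m,n,\lambda,\Lambda,\alpha,K,T$. Moreover, $\tilde v_{d,k}$ and $\tilde w_{d,k}-\tilde w^\#_{d,k}$ decay exponentially in $s$. We know of no proof other than the one in \cite{KL2}.

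We prove this theorem in the following form. Here $\|\cdot\|_{2+\gamma}$ is the parabolic H\"older norm in $(y,s)\in\T^n\times[0,\infty)$.

\begin{theorem}
Assume \textup{(A1)--(A3)}. There are $\gamma=\gamma(n,\lambda,\Lambda,\alpha)\in(0,\alpha)$, $\beta=\beta(n,\lambda,\Lambda)>0$, and functions $U_k$ on $Z\times\T^n\times[0,\infty)$ and $U_k^\#$ on $Z\times\T^n\times\T$, $k\ge0$, with the following properties.
\begin{itemize}
\item[(a)] $U_0^\#$ and $U_1^\#$ do not depend on $(y,s)$. For all $j,k\ge0$ and $z\in Z$,
\[
\|D_z^jU_k^\#(z)\|_{2+\gamma}+\|e^{\beta s}D_z^j(U_k-U_k^\#)(z)\|_{2+\gamma}\le C_{j,k}.
\]
\item[(b)] For all $m\ge0$, $0<\e\le\frac12$ and $(x,t)\in Z$,
\[
\Big|u^\e(x,t)-\sum_{k=0}^m\e^kU_k\Big(x,t,\frac x\e,\frac t{\e^2}\Big)\Big|\le C_m\e^{m+1}.
\]
\item[(c)] If $t\ge(m+1)\beta^{-1}\e^2|\log\e|$, the same estimate holds with $U_k^\#$ in place of $U_k$.
\end{itemize}
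The constants depend only on their indices and on $n,\lambda,\Lambda,\alpha,K,T$.
\end{theorem}

To obtain \eqref{KLa} and \eqref{KLb}, take $\tilde v_{0,k}=U_k-U_k^\#$ and $\tilde w_{0,k}=\tilde w_{0,k}^\#=U_k^\#$, and let all correctors with $d\ge1$ be zero.

\subsection*{What is new}
The contribution is the proof, which removes three parts of the argument in \cite{KL2}.

\begin{enumerate}
\item \emph{The iteration in $d$.} In \cite[\S4.3]{KL2} each interior correction spoils the initial condition. This creates a new $\e$-dependent nonlinear Cauchy problem, for which all correctors are built again. Here the leading term takes the data $g$ and every correction vanishes initially. So the initial condition holds exactly at every order, and no auxiliary $\e$-problem occurs.

\item \emph{The three separate constructions.} Layer correctors, periodic interior correctors and their aperiodic companions are built separately in \cite[\S\S4.1--4.2]{KL2}. Here Lemma~\ref{iso} produces their sum at once. It follows from one decay estimate, applied first to a solution $u$ and then to $u(y,s+1)-u(y,s)$. We never solve a cell problem.

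\item \emph{The regularity theory in the slow variables.} In \cite[\S3]{KL2} this is developed by compactness, separately for the layer and for a nonlinear cell problem, and the decay rate drops with each derivative. Lemma~\ref{iso} loses neither decay nor H\"older regularity, so all slow derivatives come from the single formula \eqref{deriv}.
\end{enumerate}

As a by-product, one rate $\beta$ serves all orders and all derivatives. The exponent $m+1$ in (b) is not a real gain over \eqref{KLa}, where it can be reached by taking two more terms. We use no result of \cite{KL1,KL2} and no homogenization theorem. The only PDE inputs are the classical facts (T1)--(T4) below, on which \cite{KL2} also rests.

Several ideas are borrowed. Two-scale expansions with layer terms are classical \cite{BLP}; see \cite{KPP} for initial layers in a linear divergence form problem. The Taylor expansion of $F$ about the leading Hessian is used in \cite{KL1,KL2}. The use of Harnack's inequality for decay, and the observation that correctors are periodic up to exponentially small terms, are in \cite{KL2}. Reading an ergodic constant as the growth rate of a Cauchy problem is standard \cite{AL,AB,BS}.

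\section{Tools and function spaces}

For $f=f(y,s)$ and an interval $I$, let $\|f\|_{\gamma;I}$ be the $C^\gamma$ norm on $\T^n\times I$ for the distance $|y-y'|+|s-s'|^{1/2}$. Let $\|f\|_{2+\gamma;I}$ be the sum of these norms of $f$, $D_yf$, $D_y^2f$ and $f_s$. We omit $I$ when $I=[0,\infty)$. For $\kappa\in\{\gamma,2+\gamma\}$ and fixed $\sigma\ge0$, the norm $\|e^{\sigma s}f\|_\kappa$ is equivalent to $\sup_{j=0,1,\dots}e^{\sigma j}\|f\|_{\kappa;[j,j+1]}$.

Call a symmetric matrix function $a$ \emph{elliptic} if its eigenvalues lie in $[\lambda,\Lambda]$. Write $a:P=\tr(aP)$ and
\[
L_au=u_s-a:D_y^2u .
\]
By (A1) with $N$ of rank one, $D_PF$ is elliptic. By (A3), $F(0,z,y,s)=0$.

\subsection*{Classical facts}
In (T1)--(T3), $0<\gamma<1$ and $a(y,s)$ is elliptic with $\|a\|_\gamma<\infty$.

\smallskip\noindent
(T1) \emph{Maximum principle.} If $L_au\le\rho$ on $\T^n\times[r,r']$, where $\rho\in\R$, then $\max u(\cdot,r')\le\max u(\cdot,r)+\rho(r'-r)$.

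\smallskip\noindent
(T2) \emph{Linear Schauder theory} \cite[Ch.~IV, \S\S5, 10]{LSU}. If $\|f\|_\gamma<\infty$ and $h\in C^{2,\gamma}(\T^n)$, the problem $L_au=f$, $u(\cdot,0)=h$ has a unique classical solution, and
\[
\|u\|_{2+\gamma;[0,1]}\le C\big(\|f\|_{\gamma;[0,1]}+\|h\|_{2+\gamma}\big),\qquad
\|u\|_{2+\gamma;[j+1,j+2]}\le C\Big(\|f\|_{\gamma;[j,j+2]}+\sup_{\T^n\times[j,j+2]}|u|\Big),
\]
with $C=C(n,\lambda,\Lambda,\gamma,\|a\|_\gamma)$. Also, if $\bar a(z)$ is elliptic and $\bar a,\bar f\in C_b^\infty(Z)$, then $b_t-\bar a:D_x^2b=\bar f$, $b(\cdot,0)=0$ has a unique solution $b\in C_b^\infty(Z)$. Its bounds depend only on $n,\lambda,\Lambda,T$ and those of $\bar a,\bar f$. The subscript in $C_b^\infty$ means that the function and each of its derivatives are bounded.

\smallskip\noindent
(T3) \emph{Harnack's inequality} \cite{KS}. There is $C_H=C_H(n,\lambda,\Lambda)\ge2$ such that, if $w\ge0$ and $L_aw=0$ on $\T^n\times[j,j+1]$, then $\max w(\cdot,j+\frac12)\le C_H\min w(\cdot,j+1)$.

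\smallskip\noindent
(T4) \emph{Evans--Krylov theory} (\cite{E,K,W}; see also \cite[Ch.~XIV]{L}). There is $\gamma=\gamma(n,\lambda,\Lambda,\alpha)\in(0,\alpha)$ with the following property. If $G(P,y,s)$ and $h(y)$ satisfy (A1)--(A3), with no dependence on $z$, then $v_s=G(D_y^2v,y,s)$, $v(\cdot,0)=h$ has a solution with $\|v\|_{2+\gamma}\le C(n,\lambda,\Lambda,\alpha,K)$. The bound is uniform in time because the estimates are local and $|v|\le\sup|h|$.

\smallskip
From now on $\gamma$ is the exponent in (T4), and $\beta>0$ is defined by $e^{-2\beta}=1-1/C_H$. All constants, including those implicit in $C_b^\infty$ and $O(\cdot)$, depend only on $n,\lambda,\Lambda,\alpha,K,T$ and on the orders of expansion and differentiation. Within a lemma they may also depend on bounds for its data.

\subsection*{Asymptotically periodic functions}
Put
\[
\tau f(y,s)=f(y,s+1),\qquad \delta f=\tau f-f.
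\]
For $\kappa\in\{\gamma,2+\gamma\}$, let $X^\kappa$ be the Banach space of scalar or matrix functions on $\T^n\times[0,\infty)$ with
\[
\|f\|_{X^\kappa}=\|f\|_\kappa+\|e^{\beta s}\delta f\|_\kappa<\infty .
\]
It contains the constants and all $f$ with $\|e^{\beta s}f\|_\kappa<\infty$. The operators $D_y$, $D_y^2$ and $\p_s$ are bounded from $X^{2+\gamma}$ to $X^\gamma$. Multiplication is bounded on $X^\gamma$, since $\delta(f_1f_2)=\tau f_1\,\delta f_2+f_2\,\delta f_1$.

We have $\tau^jf=f+\sum_{i<j}\tau^i\delta f$ and $\|e^{\beta s}\tau^i\delta f\|_\kappa\le e^{-\beta i}\|e^{\beta s}\delta f\|_\kappa$. Summing the geometric series gives
\begin{equation}\label{tele}
\|f\|_{X^\kappa}\le C\big(\|f\|_{\kappa;[0,1]}+\|e^{\beta s}\delta f\|_\kappa\big).
\end{equation}
It also shows that for $f\in X^\kappa$ the limit $f^\#=\lim_j\tau^jf$ exists, is $1$-periodic in $s$, and satisfies
\begin{equation}\label{sharp}
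\|f^\#\|_\kappa+\|e^{\beta s}(f-f^\#)\|_\kappa\le C\|f\|_{X^\kappa}.
\end{equation}

Finally, set $\cX^\kappa=C_b^\infty(Z;X^\kappa)$, with one-sided derivatives at $t=0,T$. The bounded linear map $f\mapsto f^\#$ commutes with $D_z$. Hence \eqref{sharp} applies to every $z$-derivative of an element of $\cX^\kappa$.

For a matrix function $M(y,s)$, let $G[M,z]$ denote the function $(y,s)\mapsto G(M(y,s),z,y,s)$.

\begin{lemma}\label{comp}
Let $G$ be $F$ or any of its partial derivatives in $(P,z)$. Then $(M,z)\mapsto G[M,z]$ is a smooth map $X^\gamma\times Z\to X^\gamma$. This map and each of its derivatives are bounded for $M$ in bounded sets, uniformly in $z$.
\end{lemma}

\begin{proof}
By (A3), for bounded $P$ the function $G$ is bounded, Lipschitz in $P$ and $C^\gamma$ in $(y,s)$. So $\|G[M,z]\|_\gamma$ is bounded in terms of $\|M\|_\gamma$. Since $G$ is periodic in $s$,
\[
\delta\big(G[M,z]\big)=G[\tau M,z]-G[M,z]=\Big(\int_0^1D_PG[M+\theta\,\delta M,z]\,d\theta\Big):\delta M .
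\]
Thus $\|G[M,z]\|_{X^\gamma}$ is bounded in terms of $\|M\|_{X^\gamma}$. Apply this bound to the second derivatives of $G$ in Taylor's formula with integral remainder. For $M,N$ in a bounded set it gives
\[
\big\|G[M+N,z+\zeta]-G[M,z]-D_PG[M,z]:N-D_zG[M,z]\cdot\zeta\big\|_{X^\gamma}\le C\big(\|N\|_{X^\gamma}+|\zeta|\big)^2 .
\]
So the map is differentiable, and its derivative is multiplication by maps of the same kind. The lemma follows by induction.
\end{proof}

\section{The linear problem in the fast variables}

\begin{lemma}\label{decay}
Let $a$ be elliptic with $\|a\|_\gamma<\infty$, and let $L_au=f$, $u(\cdot,0)=h$. Let $\sigma\in\{0,\beta\}$, and suppose that $B=\|e^{\sigma s}f\|_\gamma+\|h\|_{2+\gamma}$ is finite.
\begin{itemize}
\item[(i)] If $\sigma=0$, then $\|D_y^2u\|_\gamma\le CB$.
\item[(ii)] If $\sigma=\beta$, there is $c\in\R$ with $|c|+\|e^{\beta s}(u-c)\|_{2+\gamma}\le CB$.
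\end{itemize}
Here $C=C(n,\lambda,\Lambda,\gamma,\|a\|_\gamma)$.
\end{lemma}

\begin{proof}
Put $c_j=\min u(\cdot,j)$ and $\omega_j=\osc u(\cdot,j)$. Let $w$ solve $L_aw=0$ for $s\ge j$, with $w(\cdot,j)=u(\cdot,j)-c_j$. By (T1), we have $0\le w\le\omega_j$ and $|u-c_j-w|\le Be^{-\sigma j}$ for $j\le s\le j+1$. By (T1) and (T3),
\[
\max w(\cdot,j+1)\le\max w(\cdot,j+\tfrac12)\le C_H\min w(\cdot,j+1).
\]
Hence $\osc w(\cdot,j+1)\le(1-1/C_H)\,\omega_j$, and
\[
\omega_{j+1}\le e^{-2\beta}\omega_j+2Be^{-\sigma j}.
\]
Since $\sigma\le\beta$ and $\omega_0\le2B$, it follows that $\omega_j\le CBe^{-\sigma j}$. By (T1) again, $|u-c_j|\le CBe^{-\sigma j}$ for $j\le s\le j+2$. Now (T2), applied to $u$ and to $u-c_j$, gives
\[
\|u\|_{2+\gamma;[0,1]}\le CB,\qquad \|u-c_j\|_{2+\gamma;[j+1,j+2]}\le CBe^{-\sigma j}.
\]
This proves (i). If $\sigma=\beta$, then $|c_{j+1}-c_j|\le CBe^{-\beta j}$. So $c_j$ has a limit $c$ with $|c_j-c|\le CBe^{-\beta j}$, and (ii) follows.
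\end{proof}

The next lemma is the main step.

\begin{lemma}\label{iso}
Let $a\in X^\gamma$ be elliptic. Then
\[
\cL_a:X^{2+\gamma}\times\R\to X^\gamma\times C^{2,\gamma}(\T^n),\qquad
\cL_a(v,c)=\big(L_av+c,\ v(\cdot,0)\big),
\]
is an isomorphism, and $\|\cL_a^{-1}\|$ is bounded in terms of $\|a\|_{X^\gamma}$. If $\cL_a(v,c)=(f,h)$, then
\begin{equation}\label{mean}
\inf_{\T^n\times[r,\infty)}f\le c\le\sup_{\T^n\times[r,\infty)}f\qquad\text{for every }r\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{mean} failed, $L_av=f-c$ would have one sign and be bounded away from zero for $s\ge r$. Then $v$ would be unbounded by (T1). This proves \eqref{mean}. In particular, $(f,h)=0$ forces $c=0$, and then $v=0$ by (T1). So $\cL_a$ is injective.

Now let $\|f\|_{X^\gamma}+\|h\|_{2+\gamma}\le1$, and solve $L_au=f$, $u(\cdot,0)=h$. By (T2) and Lemma~\ref{decay}(i), $\|u\|_{2+\gamma;[0,1]}+\|D_y^2u\|_\gamma\le C$. Subtracting the equation from its shift gives
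\[
L_a(\delta u)=\delta f+\delta a:D_y^2\tau u,\qquad \delta u(\cdot,0)=u(\cdot,1)-h .
\]
Because $f,a\in X^\gamma$, these data satisfy the hypothesis of Lemma~\ref{decay}(ii) with $B\le C$. So there is $c\in\R$ with
\[
|c|+\|e^{\beta s}(\delta u-c)\|_{2+\gamma}\le C .
\]
Put $v=u-cs$. Then $L_av+c=f$, $v(\cdot,0)=h$ and $\delta v=\delta u-c$. By \eqref{tele}, $\|v\|_{X^{2+\gamma}}\le C$.
\end{proof}

The map $a\mapsto\cL_a$ is affine and continuous in operator norm. Inversion of bounded operators is smooth, with $\p(\cL^{-1})=-\cL^{-1}(\p\cL)\cL^{-1}$. Therefore, for every $k\ge0$,
\begin{equation}\label{inverse}
a\in C_b^k(Z;X^\gamma)\text{ elliptic}\quad\Longrightarrow\quad z\mapsto\cL_{a(z)}^{-1}\text{ is }C_b^k\text{ in operator norm.}
\end{equation}

\section{The leading term and the correction step}

For each $z=(x,t)$, let $V_0(z)$ be the solution, given by (T4), of
\begin{equation}\label{lead}
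\p_sV_0=F[D_y^2V_0,z],\qquad V_0|_{s=0}=g(x,\cdot).
\end{equation}
This is the only nonlinear problem that we solve, and the only use of concavity. Put
\[
M(z)=D_y^2V_0(z),\qquad A(z)=D_PF[M(z),z].
\]

\begin{lemma}\label{leading}
We have $V_0\in\cX^{2+\gamma}$ and $A\in\cX^\gamma$, and $V_0^\#$ does not depend on $(y,s)$.
\end{lemma}

\begin{proof}
Since $F[0,z]=0$, equation \eqref{lead} reads $L_{a_0}V_0=0$ with $a_0=\int_0^1D_PF[\theta M(z),z]\,d\theta$. This matrix is elliptic, and $\|a_0\|_\gamma\le C$ by (T4) and (A3). By Lemma~\ref{decay}(ii), $V_0(z)$ is bounded in $X^{2+\gamma}$ uniformly in $z$, and $V_0^\#(z)$ is a constant.

Subtracting the equations at $z'=(x',t')$ and at $z$ gives
\begin{equation}\label{diff}
\big(V_0(z')-V_0(z),\,0\big)=\cL_a^{-1}\big(F[M(z),z']-F[M(z),z],\ g(x',\cdot)-g(x,\cdot)\big),
\end{equation}
where
\[
a=\int_0^1D_PF\big[(1-\theta)M(z)+\theta M(z'),z'\big]\,d\theta .
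\]
This matrix is elliptic, and it is bounded in $X^\gamma$ by Lemma~\ref{comp}. So \eqref{diff} and Lemmas~\ref{comp} and~\ref{iso} show that $V_0:Z\to X^{2+\gamma}$ is Lipschitz. Consequently, as $z'\to z$, we have $a\to A(z)$ in $X^\gamma$ and $\cL_a^{-1}\to\cL_{A(z)}^{-1}$ in norm. Returning to \eqref{diff}, we see that $V_0$ is differentiable, with
\begin{equation}\label{deriv}
\big(D_zV_0(z),\,0\big)=\cL_{A(z)}^{-1}\big((D_zF)[M(z),z],\ D_zg(x,\cdot)\big).
\end{equation}
If $V_0\in C_b^k(Z;X^{2+\gamma})$, then $A$ and the right side of \eqref{deriv} are $C_b^k$, by Lemma~\ref{comp} and \eqref{inverse}. Hence $V_0\in C_b^{k+1}(Z;X^{2+\gamma})$. Induction from $k=0$ completes the proof.
\end{proof}

\begin{lemma}\label{step}
For every $R\in\cX^\gamma$ there are $V\in\cX^{2+\gamma}$ and $b\in C_b^\infty(Z)$ such that
\begin{equation}\label{corr}
V_s+b_t-A:(D_y^2V+D_x^2b)=R,\qquad V|_{s=0}=0,\qquad b|_{t=0}=0 .
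\end{equation}
If $\sup_y|R(z,y,s)|\to0$ as $s\to\infty$ for each $z$, one can take $b=0$.
\end{lemma}

\begin{proof}
For $f\in\cX^\gamma$ write $\cL_{A(z)}^{-1}(f(z),0)=(v_f(z),\av f(z))$. By \eqref{inverse}, $v_f\in\cX^{2+\gamma}$ and $\av f\in C_b^\infty(Z)$. At each $z$ the number $\av f(z)$ is linear in $f(z)$. By \eqref{mean}, $\av1=1$. Applying \eqref{mean} to $f=\xi\cdot A\xi$ for $\xi\in\R^n$ shows that the matrix $\av A=(\av{A_{ij}})$ is elliptic. So (T2) provides $b\in C_b^\infty(Z)$ with
\begin{equation}\label{slow}
b_t-\av A:D_x^2b=\av R,\qquad b|_{t=0}=0 .
\end{equation}
Then $f=R-b_t+A:D_x^2b$ satisfies $\av f=0$, so $V=v_f$ solves \eqref{corr}. If $R\to0$ as $s\to\infty$, then $\av R=0$ by \eqref{mean}, and $b=0$.
\end{proof}

\section{Proof of the theorem}

Let $D_{xy}$ be the matrix operator with entries $\p_{x_i}\p_{y_j}+\p_{x_j}\p_{y_i}$. For $S\in\cX^{2+\gamma}$ define
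\[
H_\e S=D_y^2S+\e D_{xy}S+\e^2D_x^2S,\qquad
\cE_\e(S)=S_s+\e^2S_t-F[H_\e S,z].
\]
The function $\phi(x,t)=S(x,t,x/\e,t/\e^2)$ is bounded, $C^2$ in $x$ and $C^1$ in $t$. Write $F^\e(P)=\e^{-2}F(\e^2P,x,t,x/\e,t/\e^2)$. By the chain rule,
\begin{equation}\label{chain}
\phi_t-F^\e(D^2\phi)=\e^{-2}\,\cE_\e(S)(x,t,x/\e,t/\e^2).
\end{equation}
Below, $O(\cdot)$ is uniform in $(z,y,s)$ and in $0<\e\le1$.

\subsection*{Step 1: an approximate solution}
We construct $V_k\in\cX^{2+\gamma}$ for $k\ge1$ and $b_k\in C_b^\infty(Z)$ for $k\ge0$, with $V_k|_{s=0}=0$ and $b_k|_{t=0}=0$, such that for every $m\ge0$,
\begin{equation}\label{res}
S_m=\sum_{k=0}^m\e^kV_k+\sum_{k=0}^{m-2}\e^kb_k\qquad\text{satisfies}\qquad \cE_\e(S_m)=O(\e^{m+1}).
\end{equation}
For $m=0$ this follows from \eqref{lead} and Lemma~\ref{leading}, since $F$ is Lipschitz in $P$.

Let $m\ge1$ and assume \eqref{res} for $m-1$. By Lemma~\ref{comp}, the map $(\e,z)\mapsto\cE_\e(S_{m-1})(z)$ belongs to $C_b^\infty([0,1]\times Z;X^\gamma)$. It is $O(\e^m)$, so its Taylor coefficients at $\e=0$ of order less than $m$ vanish. Thus
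\[
\cE_\e(S_{m-1})=-\e^mR_m+O(\e^{m+1})\qquad\text{for some }R_m\in\cX^\gamma .
\]
Let $(V_m,b_{m-2})$ be the pair given by Lemma~\ref{step} for $R=R_m$. When $m=1$, Lemma~\ref{leading} and \eqref{sharp} give
\begin{equation}\label{R1}
R_1=A:D_{xy}V_0=A:D_{xy}(V_0-V_0^\#),\qquad \|e^{\beta s}R_1(z)\|_\gamma\le C,
\end{equation}
so we take $b_{-1}=0$. In all cases, then, $S_m-S_{m-1}=\e^mV_m+\e^{m-2}b_{m-2}$. Since $b_{m-2}$ does not depend on $(y,s)$,
\begin{align*}
(\p_s+\e^2\p_t)(S_m-S_{m-1})&=\e^m(\p_sV_m+\p_tb_{m-2})+O(\e^{m+2}),\\
H_\e(S_m-S_{m-1})&=\e^m(D_y^2V_m+D_x^2b_{m-2})+O(\e^{m+1}).
\end{align*}
Both $H_\e S_m$ and $H_\e S_{m-1}$ equal $M+O(\e)$, so $D_PF=A+O(\e)$ on the segment between them. By the mean value theorem,
\[
\cE_\e(S_m)=\e^m\Big(-R_m+\p_sV_m+\p_tb_{m-2}-A:(D_y^2V_m+D_x^2b_{m-2})\Big)+O(\e^{m+1}).
\]
The coefficient of $\e^m$ vanishes by \eqref{corr}. This proves \eqref{res}.

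\subsection*{Step 2: comparison}
Let $\phi(x,t)=S_{m+2}(x,t,x/\e,t/\e^2)$. At $t=0$ we also have $s=0$, so every term but $V_0$ vanishes and $\phi(x,0)=g(x,x/\e)$. By \eqref{chain} and \eqref{res},
\[
|\phi_t-F^\e(D^2\phi)|\le\rho:=C\e^{m+1}.
\]
For $\eta>0$ and $0\le t<T$ put
\[
\psi=\phi+\rho t+\eta\Big(|x|^2+2n\Lambda t+\frac1{T-t}\Big).
\]
By ellipticity, $F^\e(D^2\psi)\le F^\e(D^2\phi)+2n\Lambda\eta<\psi_t$. If $u^\e-\psi$ were positive somewhere, it would attain its maximum at a point with $0<t<T$, because $u^\e-\phi$ is bounded and vanishes at $t=0$. This would contradict the definition of a viscosity subsolution. So $u^\e\le\psi$, and letting $\eta\to0$ gives $u^\e\le\phi+\rho t$. The lower bound is symmetric. By continuity up to $t=T$,
\begin{equation}\label{final}
|u^\e-\phi|\le CT\e^{m+1}\quad\text{on }Z .
\end{equation}

\subsection*{Step 3: conclusion}
Set $U_k=V_k+b_k\in\cX^{2+\gamma}$, so that $U_k^\#=V_k^\#+b_k$. The bounds in (a) are \eqref{sharp}. The function $V_0^\#$ is independent of $(y,s)$ by Lemma~\ref{leading}. So is $V_1^\#$, by $L_AV_1=R_1$, \eqref{R1} and Lemma~\ref{decay}(ii). This proves (a). Next,
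\[
S_{m+2}-\sum_{k=0}^m\e^kU_k=\e^{m+1}V_{m+1}+\e^{m+2}V_{m+2}=O(\e^{m+1}),
\]
so \eqref{final} gives (b). Finally, if $s=t/\e^2\ge(m+1)\beta^{-1}|\log\e|$, then $|U_k-U_k^\#|\le Ce^{-\beta s}\le C\e^{m+1}$ by (a). This gives (c). \qed

\section{Remarks}

Nothing in this section is used above.

\subsection*{The homogenized equation}
Shifting $L_Av_f+\av f=f$ by $\tau^j$ and letting $j\to\infty$ gives
\[
L_{A^\#}v_f^\#+\av f=f^\#\quad\text{on }\T^n\times\T,\qquad A^\#=D_PF(0,z,y,s).
\]
So the solvability of the cell problem is a consequence of Lemma~\ref{iso}, and $\av A$ is the usual effective matrix. Up to terms that vanish as $s\to\infty$, we have $R_2=A:D_x^2V_0^\#-\p_tV_0^\#$. By \eqref{slow}, the limit $\bar u=U_0^\#=V_0^\#+b_0$ therefore solves
\[
\bar u_t=\av A:D^2\bar u,\qquad \bar u(x,0)=\lim_{s\to\infty}V_0(x,0,y,s).
\]
This is the effective problem of \cite{KL2}. The ``nonlinear coupling effect'' described there comes from the decaying parts of $A$ and $R_m$, which the space $X^\gamma$ accommodates with no extra work.

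\subsection*{On the form of (T4)}
The Evans--Krylov estimate with H\"older coefficients is often quoted in its interior form \cite{W}: a solution of $v_s-G(D_y^2v,y,s)=f$ satisfies
\[
\|v\|_{2+\gamma;[j,j+1]}\le C\Big(\|f\|_{\gamma;[j-1,j+1]}+\sup_{\T^n\times[j-1,j+1]}|v|\Big).
\]
This already yields (T4). Extend a $C^{2+\gamma}$ solution of the problem in (T4) to $-1\le s\le0$ by solving $v_s+\Delta v=G(D^2h,y,0)+\Delta h$ backward in time from $h$. The values of $v$, $D_y^2v$ and $v_s$ match at $s=0$. So the extension solves an equation of the above form with $\|f\|_{\gamma;[-1,1]}\le C$ and $f=0$ for $s\ge0$, which gives the a priori bound. Existence follows by the method of continuity along $\theta G+(1-\theta)\lambda\tr P$, $0\le\theta\le1$.

\end{document}
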